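\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal cooperativity scaling of deterministic two-qubit phase gates in cavity QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a scheme for a deterministic two-qubit phase gate between two ten-level atoms in a lossy cavity. Its error is below $6/C$, where $C$ is the cooperativity. The gate is a fixed sequence of Raman pulses, without measurement, feedback or postselection, whereas earlier gates of this kind have errors of order $C^{-1/2}$. We show that no pulse sequence has an error below $1/[3(C+2)]$, so the new scaling is optimal. We also determine the best scaling of the unconventional geometric gate with $d$ levels per atom, which is $C^{-k/(k+1)}$ with $k=\lfloor d/2\rfloor$. Cavity decay is treated exactly, and every spontaneous emission is counted as a failure of the gate.
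\end{abstract}

\maketitle

\section{Introduction}

A quantum computer needs an entangling gate in addition to single-qubit rotations. For atomic qubits such a gate can be mediated by a bosonic mode to which both atoms are coupled. In the unconventional geometric gate, a state-dependent force drives the mode around a closed loop in phase space, and the atoms acquire a total phase fixed by the enclosed area \cite{Leibfried,Zhu}. This idea was carried over to cavity QED in Ref.~\cite{Zheng}. Feng \textit{et al.} \cite{Feng} proposed a version with two Raman channels, in which the qubits occupy only metastable levels and the excited level is adiabatically eliminated in order to avoid spontaneous emission.

The difficulty that remains is that elimination weakens the coupling to the cavity as well as the scattering. A gate that is slow enough to lose few cavity photons therefore still scatters light. The compromise is governed by the cooperativity $C=g^2/\kappa\gamma$, where $g$ is the atom-cavity coupling, $\kappa$ the photon loss rate and $\gamma$ the decay rate of the excited level. S{\o}rensen and M{\o}lmer \cite{SM} argued that an error of order $C^{-1/2}$ is characteristic of gates based on controlled interactions. The optimized gates of Jandura \textit{et al.} \cite{Jandura} have the same scaling, with an average infidelity $1.99/\sqrt{C}$ for the geometric one.

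Better results are known when other resources are added. Measurements on auxiliary atoms can be used to purify a gate \cite{vanEnk}. Homodyne detection followed by gate teleportation gives an error of order $\ln C/C$ \cite{SM}. Heralded gates have small conditional errors but sometimes fail \cite{Borregaard,Ramette}. Dissipation alone prepares a fixed entangled state with an error of order $1/C$ \cite{Kastoryano}, but this is not a gate on unknown inputs. For trapped ions, DeBry \textit{et al.} \cite{DeBry} recently demonstrated a geometric gate whose motional errors are corrected by a spin-cat code \cite{Omanakuttan}, and suggested that atoms in cavities might benefit too. To our knowledge, no cavity gate consisting of a fixed pulse sequence has been shown to beat $C^{-1/2}$, and no limit valid for all such gates has been derived.

In this paper we find the optimal scaling. We first show that extra atomic levels improve the geometric gate from $C^{-1/2}$ to exactly $C^{-k/(k+1)}$, but never to $1/C$. We then use the same two Raman channels to construct a gate with an error below $6/C$. Finally we prove that every pulse sequence has an error of at least $1/[3(C+2)]$.

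\section{Theoretical model of two-channel Raman coupling in a lossy cavity}

We consider two identical atoms in a single-mode cavity that is initially empty. Each atom has $d$ metastable levels $|m\rangle$, two of which store a qubit. The cavity couples $|m\rangle$ to an excited level $|c_m\rangle$ with strength $g$ and detuning $\Delta$. As in Ref.~\cite{Feng} there are two Raman channels, and we let them address each atom and each pair of levels separately.

The first channel is classical. It supplies an arbitrary single-atom Hamiltonian $H_j(t)$ and cancels the light shifts. Its scattering vanishes at large detuning, and we take it to be free of error. In the second channel, lasers drive $|m'\rangle\to|c_m\rangle$ with amplitudes $\Omega_{mm'}(t)$. For atom $j$ we define $J_j=-(g/\Delta)\sum\Omega_{mm'}|m\rangle\langle m'|$. Eliminating the excited levels \cite{Reiter} for $\Delta\to\infty$ at fixed $\|J_j\|\ll g$ gives
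\begin{align}
H&=\sum_{j=1}^2\left(H_j+J_ja^\dagger+J_j^\dagger a\right),\label{H}\\
\Gamma&=\frac{\gamma}{g^2}\sum_{j=1}^2J_j^\dagger J_j=\frac{1}{\kappa C}\sum_{j=1}^2J_j^\dagger J_j ,\label{Gamma}
\end{align}
where $\Gamma$ is the operator for the rate of spontaneous emission. The scheme of Ref.~\cite{Feng} corresponds to $d=2$ and $J_j\propto\sigma_j^x$. The terms dropped in its rotating-wave approximation double $\Gamma$, which amounts to halving $C$.

Following Refs.~\cite{SM,Jandura}, we assume that an emission removes the atom from the useful levels. This is the worst case, so our upper bounds hold for any branching ratios. The part of the state without emission obeys
\begin{gather}
\dot\rho=K\rho+\rho K^\dagger+L\rho L^\dagger,\label{master}\\
L=\sqrt{\kappa}\,a,\qquad K=-iH-\tfrac12(L^\dagger L+\Gamma).\nonumber
\end{gather}
The photons that leave the cavity are not observed.

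It is convenient to describe the solution by a vector $\psi$, the collection of the unnormalized quantum trajectories for all records of photon loss times. Inner products include the sum over records. For two evolutions $(K,L)$ and $(K',L')$ one then has \cite{Gammelmark}
\begin{equation}
\frac{d}{dt}\langle\psi'|\psi\rangle=\langle\psi'|K'^\dagger+K+L'^\dagger L|\psi\rangle .\label{overlap}
\end{equation}

The target is the controlled-$Z$ (CZ) gate, which differs from the gate $\mathrm{diag}[i,1,1,i]$ of Ref.~\cite{Feng} by single-qubit rotations. The error $\epsilon$ is the entanglement infidelity. That is, we entangle each qubit maximally with a reference and set $\epsilon=1-\|\Pi\psi\|^2$, where $\Pi$ projects on the ideal output. This quantity is at least as large as the emission probability $p=1-\|\psi\|^2$, the average gate infidelity, and the mean failure probability over any orthonormal basis of inputs.

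Let $\psi_0$ and $\epsilon_0$ be the state and the error when $\Gamma$ is omitted from $K$ but cavity decay is kept. We define
\begin{equation}
N=\int\langle\psi_0|\Gamma|\psi_0\rangle dt ,
\end{equation}
and call $CN=\kappa^{-1}\sum_j\int\|J_j\psi_0\|^2dt$ the cost of the sequence. Equation~(\ref{overlap}) gives $p=\int\langle\psi|\Gamma|\psi\rangle dt$. Together with the Cauchy--Schwarz inequality it also gives
\begin{equation*}
\|\psi-\psi_0\|^2=\mathrm{Re}\!\int\!\langle\psi_0|\Gamma|\psi\rangle dt-p\le\sqrt{Np}-p .
\end{equation*}
Hence $p\le N$ and $\|\psi-\psi_0\|\le\sqrt N/2$. Since $\epsilon\le p+(\sqrt{\epsilon_0}+\|\psi-\psi_0\|)^2$, we obtain
\begin{equation}
\epsilon\le N+\epsilon_0+\sqrt{N\epsilon_0}.\label{budget}
\end{equation}
To reach an error of order $1/C$ it is therefore enough to remove the effect of cavity decay at a bounded cost.

\section{Unconventional geometric phase gate with multilevel atoms}

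By a geometric gate we mean the following. Each qubit is encoded unitarily in its atom. A force $J_j=f(t)A_j$ is applied, with any complex $f(t)$ and any fixed Hermitian $A_j$. The cavity is allowed to empty, and each atom is decoded separately.

For an eigenvalue $\lambda$ of $\Lambda=A_1+A_2$ the cavity is in the coherent state $|\lambda\alpha(t)\rangle$, where $\dot\alpha=-\kappa\alpha/2-if$. The loop $\alpha(t)$ begins and ends at the origin. We characterize it by
\begin{gather*}
\theta=\mathrm{Im}\!\int\!\alpha^*\dot\alpha\,dt,\qquad \sigma^2=\kappa\!\int\!|\alpha|^2dt,\\
u=\frac{1}{\kappa C}\int|f|^2dt .
\end{gather*}
Inserting the coherent states in Eq.~(\ref{master}), as in Ref.~\cite{Jandura}, shows that cavity evolution multiplies the coherence between $\lambda$ and $\lambda'$ by $\exp[i\theta(\lambda^2-\lambda'^2)-\sigma^2(\lambda-\lambda')^2/2]$. The atomic state thus becomes the average of $M_\phi\rho M_\phi^\dagger$, with
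\begin{equation}
M_\phi=\exp\left[i\theta\Lambda^2+i\phi\Lambda-\tfrac u2(A_1^2+A_2^2)\right],\label{Mphi}
\end{equation}
over a Gaussian angle $\phi$ of mean zero and variance $\sigma^2$. Since $\theta=-\mathrm{Re}\int f\alpha^*dt$, we also have
\begin{equation}
\theta^2\le Cu\sigma^2 .\label{tradeoff}
\end{equation}

We first construct a gate. We use $2k$ levels as a spin $F=k-\frac12$, labeled by the eigenvalue $m$ of $F_z$, and store the qubit in $|\pm F\rangle$. This is the spin-cat construction of Ref.~\cite{DeBry}; a bosonic analog appears in Ref.~\cite{Grimsmo}. The qubit operators are $X=\mathrm{sgn}F_z$ and $Z=(-1)^{F-F_x}$. Since $Z|m\rangle=|-m\rangle$, both leave the label $|m|$ unchanged. For $A_j=F_{x,j}$ and $\theta=\pi/2$, the operator $e^{i\theta\Lambda^2}$ equals $(-1)^{(F-F_{x,1})(F-F_{x,2})}$ up to single-atom unitaries, which we undo. This is exactly a CZ gate, whatever the labels $|m|$.

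The rotation $e^{i\phi F_x}$ commutes with this gate. It causes a $Z$ error with the probability that it takes $|F\rangle$ to $m<0$. Viewing the spin as $2k-1$ spins $\frac12$, at least $k$ of which must flip, we bound this probability by $\binom{2k-1}{k}(\phi/2)^{2k}$. Averaging over $\phi$ and adding the two atoms gives
\begin{equation}
\epsilon_0\le\binom{2k}{k}\frac{(2k-1)!!}{4^k}\sigma^{2k}\le(k\sigma^2)^k .
\end{equation}
The label $|m|$ is then restored to $F$ by the pumps of Sec.~\ref{sec:gate}, with $V=\sum_\pm|\pm F\rangle\langle\pm m|$ for each $0<m<F$. Each atom emits at most once, so this adds less than $1$ to the cost.

For the loop we take $r$ turns of $\alpha=(e^{i\delta t}-1)/(2\sqrt r)$, with $r$ large enough that $\|J_j\|\ll g$. Then $\theta=\pi/2$, $\sigma^2=\pi\kappa/\delta$ and $Cu=\pi^2/(2\sigma^2)+\sigma^2/4$. Since $\langle F_x^2\rangle=F/2$, the loop contributes $Fu$ to $N$. Choosing $k\sigma^2=C^{-1/(k+1)}$ in Eq.~(\ref{budget}), we find for $C\ge1$
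\begin{equation}
\epsilon=O\!\left(k^2C^{-k/(k+1)}\right),\label{geoupper}
\end{equation}
uniformly in $k$. Four levels give $C^{-2/3}$, and $k=\lceil\ln C\rceil$ gives $\ln^2C/C$.

We now show that no choice of operators, loop, encoding or decoding improves this exponent. We set $k=\lfloor d/2\rfloor$ and may assume $0<\epsilon\le1/32$. We prepare qubit 1 in $|+\rangle$ and qubit 2 in $|z\rangle$, $z=0,1$. A CZ gate would let atom 1 learn $z$. Let $p_z(b)$ be the distribution of the eigenvalues $b$ of $A_2$ in the encoded state. By Eq.~(\ref{Mphi}), the state $\rho_z$ of atom 1 is the mixture of the vectors $\varphi(2\theta b+\phi)$ with weights $p_z(b)e^{-ub^2}$. Here $\varphi(x)=e^{ixA_1}\varphi$, and $\varphi$ is a fixed vector of norm at most one.

The two failure probabilities add up to at most $4\epsilon$. The best measurement for distinguishing two states is projective \cite{Helstrom}, so there are projectors with $P_0+P_1=1$ and $\mathrm{tr}P_z\rho_z\ge1-4\epsilon$. One of them has rank at most $k$, and by symmetry we take it to be $P_0$. Let $E(x)=\|P_1\varphi(x)\|^2$, and let $\bar E(x)$ be the Gaussian average of $E(x+\phi)$.

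Since $\sum_bp_z(b)(1-e^{-ub^2})\le4\epsilon$, the values with $ub^2>32\epsilon$ have probability at most $1/4$. The remaining values have total weight at least $1/2$. Among them we can therefore find $b_0$ and $b_1$ such that $x_z=2\theta b_z$ satisfy
\begin{gather}
\bar E(x_0)\le8\epsilon,\qquad \bar E(x_1)\ge5/8,\label{two}\\
(x_1-x_0)^2\le512\,C\epsilon\,\sigma^2,\label{dist}
\end{gather}
where Eq.~(\ref{dist}) follows from Eq.~(\ref{tradeoff}). The Cauchy--Schwarz inequality for two shifted Gaussians gives $\bar E(x_1)^2\le e^{(x_1-x_0)^2/\sigma^2}\bar E(x_0)$, and so
\begin{equation}
\epsilon\,e^{512C\epsilon}\ge25/512 .\label{geolog}
\end{equation}
Thus, for large $C$, the error of a geometric gate is at least a constant times $\ln C/C$, however many levels are used.

For fixed $d$ the rank of $P_0$ gives more. Let $U$ be unitary, let $v$ be a vector, and put $\beta=\max_{0\le j\le k}\|P_1U^jv\|$. The $k+1$ vectors $P_0U^jv$ are linearly dependent, so $P_0q(U)v=0$ for a nonzero polynomial $q(\zeta)$ of degree $l\le k$. We scale $q$ to be a product of factors $\zeta-r$ with $|r|\le1$ and $\zeta/r-1$ with $|r|>1$. The moduli of its coefficients then sum to at most $2^k$, so $\|q(U)v\|\le2^k\beta$. Replacing each $\zeta/r-1$ by $\zeta-1/r^*$ preserves $|q|$ on the unit circle. The same bound therefore holds for a polynomial $\tilde q=\prod_{i=1}^l(\zeta-r_i)$ with all $|r_i|\le1$.

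For $n\ge k$, Newton's interpolation formula reads
\begin{align*}
\zeta^n={}&\sum_{i=0}^{l-1}h_{n-i}(r_1,\dots,r_{i+1})\prod_{j=1}^{i}(\zeta-r_j)\\
&+h_{n-l}(r_1,\dots,r_l,\zeta)\,\tilde q(\zeta),
\end{align*}
where the complete homogeneous polynomial $h_{n-i}$ in $i+1$ variables has $\binom ni$ monomials. Setting $\zeta=U$, we obtain
\begin{equation}
\|P_1U^nv\|\le(k+1)(2n)^k\beta .\label{extrap}
\end{equation}

By Eq.~(\ref{two}) and Chebyshev's inequality, there is an $x$ with $|x-x_1|\le2\sigma$ and $E(x)\ge3/8$. We take $n=\lceil k(2+\sqrt{512C\epsilon})\rceil$, draw $\xi$ uniformly from $[0,\sigma]$, and define
\begin{equation*}
t_j=x_0+\xi+j(x-x_0-\xi)/n .
\end{equation*}
For $j\le k\le n/2$ the point $t_j$ has density at most $2/\sigma$ and lies within $2\sigma$ of $x_0$. On this interval the Gaussian density exceeds $1/(19\sigma)$, so the mean of $E(t_j)$ is at most $38\bar E(x_0)$. We apply Eq.~(\ref{extrap}) with $v=\varphi(t_0)$ and $U=e^{i(t_1-t_0)A_1}$, square it, and average over $\xi$. Since $t_n=x$, this gives
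\begin{equation*}
\tfrac38\le304\,(k+1)^3(2n)^{2k}\epsilon .
\end{equation*}
Hence $\epsilon(1+C\epsilon)^k$ is bounded below by a positive constant depending only on $k$. For $C\ge1$ it follows that
\begin{equation}
\epsilon\ge c_k\,C^{-k/(k+1)},\qquad c_k>0 .\label{geolower}
\end{equation}
Comparing Eqs.~(\ref{geoupper}) and (\ref{geolower}), we conclude that the best geometric gate with $d$ levels has an error of order exactly $C^{-k/(k+1)}$. In particular, geometric gates with two or three metastable levels cannot beat $C^{-1/2}$.

\section{Two-qubit phase gate with an error of order $1/C$}
\label{sec:gate}

To go further, we let the atoms exchange single photons that carry no information about the qubits. A lost photon is sent again, and an atom stops sending once it has been answered. The sequence may then contain arbitrarily many attempts at a bounded cost. Repeating until success \cite{vanEnk,Lim} and spending a Bell pair on a gate \cite{Eisert} are known ideas, and Ref.~\cite{Vollbrecht} implements classical communication by engineered dissipation. Here all three tasks are performed by predetermined pulses through the one lossy mode.

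We take $d=10$ and regard each atom as a qubit, with Pauli operator $Z_j$, times an ancilla with five levels $|0\rangle,|1\rangle,|w\rangle,|\bar0\rangle,|\bar1\rangle$. All cavity pulses act only on the ancillas. By Eq.~(\ref{budget}) we may analyze them without spontaneous emission.

The basic pulse is a lossy version of the photon transfer of Refs.~\cite{Pellizzari,Cirac}. A sender $S$ and a receiver $R$ have couplings $J_j=f_j(t)V_j$ with real $f_j$. Each $V_j$ maps a set of ``upper'' levels isometrically onto a disjoint set of ``lower'' levels. Suppose that the sender starts in an upper level and the receiver in a lower one. Let $x_S$, $-iy$ and $x_R$ be the amplitudes for the excitation to be in the sender, the cavity and the receiver. They obey
\begin{equation}
\dot x_j=-f_jy,\qquad \dot y=f_Sx_S+f_Rx_R-\kappa y/2 .\label{three}
\end{equation}
With $s(t)=1/(1+e^{-\kappa t/4})$ and $0\le\eta\le\frac12$, we prescribe
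\begin{equation}
y^2=(1-\eta)\dot s/\kappa,\quad x_R^2=\eta s,\quad x_S^2=1-s-y^2,\label{shape}
\end{equation}
and set $f_j=-\dot x_j/y$. The equation for $y$ holds because $x_S^2+x_R^2+y^2=1-(1-\eta)s$ has derivative $-\kappa y^2$. Using $\dot s=\kappa s(1-s)/4$, one finds $|f_j|<\kappa$.

The sender always ends in its lower level. The receiver is raised with probability $\eta$, and otherwise the photon leaves the cavity. The cost is
\begin{align}
\int\sum_j\frac{(x_j\dot x_j)^2}{\kappa y^2}dt
&=\int\frac{[\dot s+(1-\eta)\ddot s/\kappa]^2+\eta^2\dot s^2}{4(1-\eta)\dot s}dt\nonumber\\
&=\frac{1+\eta^2}{4(1-\eta)}+\frac{1-\eta}{192}.\label{cost}
\end{align}
We call the case $\eta=\frac12$ a transfer; it costs less than $0.63$. We call the case $\eta=0$, which needs no receiver, a pump; it costs less than $0.26$. A pump applies $V$ irreversibly and preserves superpositions of upper levels, because they all emit the same photon. If no upper level is occupied and the cavity is empty, either pulse does nothing and costs nothing.

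From these pulses we build a handshake between a caller and a responder. It depends on a normalized pair $(\chi_0,\chi_1)$ and consists of $M$ rounds of the following steps.

(i) Request. The caller swaps $|w\rangle$ and $|\bar0\rangle$. A transfer to the responder follows, with $V_S=|w\rangle\langle\bar0|$ and $V_R=\sum_b|b\rangle\langle\bar b|$.

(ii) The responder is pumped with $V=|\bar0\rangle\langle\bar1|$. It then rotates its barred levels so that $|\bar0\rangle\to\sum_b\chi_b|\bar b\rangle$.

(iii) Reply. For $b=0$ and then $b=1$ there is a transfer to the caller, with $V_S=|b\rangle\langle\bar b|$ and $V_R=|w\rangle\langle\bar b|$.

(iv) The caller is pumped with $V=\sum_b|b\rangle\langle\bar b|$.

If the caller is in $|0\rangle$ or $|1\rangle$ and the responder is in an unbarred level, no barred level is ever occupied. The round then acts as the identity at zero cost.

If the caller is in $|w\rangle$ and the responder is in $|0\rangle$ or $|1\rangle$, there are three outcomes, with orthogonal photon records. With probability $\frac12$ the request is lost and the atoms are unchanged. With probability $\frac14$ the reply is lost, and the state is $|w,b\rangle$ with relative probability $|\chi_b|^2$. With probability $\frac14$ the reply arrives. In that case no photon leaves in step (iii), and the photon in step (iv) does not depend on $b$. The state is then $\sum_b\chi_b|b,b\rangle$, and later rounds leave it alone. Apart from a probability $(3/4)^M$, the handshake therefore gives
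\begin{equation}
|w,0\rangle\to\chi_0|0,0\rangle+\chi_1|1,1\rangle .\label{hand}
\end{equation}

The gate has four stages. From now on the ancilla of atom 1 is written first, and we begin with the limit $M\to\infty$.

In the first stage atom 1 calls, with $\chi_0=\chi_1=1/\sqrt2$, and the ancillas end in a Bell state. We omit the first request by preparing them in $|w,\bar0\rangle$. On average two replies are sent, and one is lost. A lost reply is followed on average by two requests, and with probability $\frac12$ by an emission in step (ii). Step (iv) emits once. This stage thus uses on average $4$ transfers and $\frac32$ pumps.

In the second stage we apply single-atom unitaries. On atom 1 they give $|0\rangle\to Z_1|w\rangle$ and $|1\rangle\to|0\rangle$. On atom 2 they give $|0\rangle\to|0\rangle$ and $|1\rangle\to iZ_2|w\rangle$. An arbitrary input $|\Phi\rangle$ of the qubits becomes
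\begin{equation}
\frac{1}{\sqrt2}\left(W|\Phi\rangle|B_+\rangle+W^\dagger|\Phi\rangle|B_-\rangle\right),
\end{equation}
where $|B_\pm\rangle=(|w,0\rangle\pm|0,w\rangle)/\sqrt2$ and
\begin{equation}
W=\frac{Z_1+iZ_2}{\sqrt2}=e^{-i\pi/4}Z_1\,\mathrm{diag}[i,1,1,i].
\end{equation}

We then switch on $J_j=(\kappa/\sqrt8)|0\rangle\langle w|$ for both atoms. The state $|B_-\rangle$ is dark \cite{Plenio}. The amplitude $x$ of $|B_+\rangle$ obeys $\dot x=-\kappa y/2$ and $\dot y=\kappa(x-y)/2$, so it is proportional to $e^{-\kappa t/4}\sin(\sqrt3\kappa t/4+\pi/3)$. We stop at its first zero, $t=8\pi/(3\sqrt3\kappa)$, and let the photon escape. This takes $|B_+\rangle$ to $|0,0\rangle$. At most one atom is in $|w\rangle$, so the cost is at most $\kappa t/8<0.61$.

In the third stage we run two handshakes with $(\chi_0,\chi_1)=(0,1)$, first with atom 1 calling and then with atom 2. The first takes $|w,0\rangle$ to $|1,1\rangle$ and leaves $|0,w\rangle$ alone. The second takes $|0,w\rangle$ to $|1,1\rangle$. Neither affects $|0,0\rangle$ or $|1,1\rangle$. The state is now
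\begin{equation}
\frac{1}{\sqrt2}\left(W|\Phi\rangle|0,0\rangle|R_0\rangle+W^\dagger|\Phi\rangle|1,1\rangle|R_1\rangle\right),
\end{equation}
where the normalized photon records $|R_0\rangle$ and $|R_1\rangle$ do not depend on $\Phi$. In the second branch exactly one handshake is active. It uses on average four requests, two replies and two pumps. This branch has probability $\frac12$, so the stage contributes $3$ transfers and $1$ pump.

In the last stage each atom applies $Z_j$ if its own ancilla is in $|1\rangle$. Since $Z_1Z_2W^\dagger=-iW$, the qubits are in the state $W|\Phi\rangle$ in both branches. We reset the ancillas in turn with $V=|0\rangle\langle1|$, which uses on average $1$ pump. The gate is exact, it can be repeated, and its total cost is less than
\begin{equation}
7\times0.63+3.5\times0.26+0.61=5.93 .\label{total}
\end{equation}

It remains to make the sequence finite. We restrict each pulse (\ref{shape}) to $|t|\le\tau$ and wait a time $\tau$ after the second stage. The amplitudes neglected at the ends of each interval are $O(e^{-\kappa\tau/8})$, and there are $O(M)$ pulses. At all times the state therefore differs from the ideal one by a vector of norm
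\begin{equation*}
\delta_0=O\!\left((3/4)^{M/2}+Me^{-\kappa\tau/8}\right).
\end{equation*}
Hence $\epsilon_0\le\delta_0^2$. Since $\|J_j\|<\kappa$, the square root of the cost increases by at most $O(\delta_0\sqrt{M\kappa\tau})$. Taking $M$ and $\kappa\tau$ to be sufficiently large multiples of $\ln(C+2)$, we obtain from Eqs.~(\ref{budget}) and (\ref{total})
\begin{equation}
\epsilon<\frac{6}{C}.\label{main}
\end{equation}
This bound is smaller than $1.99/\sqrt C$ for $C\ge10$. At $C=1500$ it is $0.4\%$, compared with $5.1\%$.

The pulses of this section do not require weak driving. A laser that dresses an upper level into $\cos\vartheta|m'\rangle+\sin\vartheta|c_m\rangle$ gives a coupling $|f|=g\sin\vartheta$ and a decay rate $\gamma\sin^2\vartheta$. Equations~(\ref{H}) and (\ref{Gamma}) therefore hold for them at $\Delta\to\infty$ whenever $\kappa\le g$.

The improvement has a price. The gate needs full control of ten levels and lasts a time of order $\kappa^{-1}\ln^2C$, and we have neglected control errors and decoherence of the metastable levels. Equation~(\ref{Gamma}) also assumes that a pulse scatters only from the levels it addresses. If instead every level scatters at a rate $O(\gamma\|J_j\|^2/g^2)$, Eq.~(\ref{budget}) still applies, with $CN=O(M\kappa\tau)$. The error is then $O(\ln^2C/C)$, which still beats the $C^{-1/2}$ scaling.

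\section{Lower bound for arbitrary pulse sequences}

We finally show that the scaling (\ref{main}) cannot be improved. We allow any number of levels, any $H_j(t)$ and $J_j(t)$, any duration, and any additional Hamiltonian on the cavity alone. We assume only that $\Gamma=\Gamma_1+\Gamma_2$ with single-atom operators $\Gamma_j\ge J_j^\dagger J_j/\kappa C$. No adiabatic elimination is needed. The excited levels may be kept, with $J_j=g\sum_m|m\rangle\langle c_m|$ and $\Gamma_j=\gamma\sum_m|c_m\rangle\langle c_m|$.

We write $J=J_1$ and compare the true evolution with one defined by
\begin{equation}
L'=L-\frac{iJ}{\sqrt\kappa},\qquad K'=K+iJa^\dagger-\frac{J^\dagger J}{\kappa}.
\end{equation}
This is a cascaded system \cite{Gardiner,Carmichael}, with extra damping, in which the cavity drives atom 1 but is not driven by it. Indeed, the terms in its master equation that contain both $J$ and $a$ are
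\begin{equation*}
-iJ^\dagger a\rho'+i\rho'Ja^\dagger+ia\rho'J^\dagger-iJ\rho'a^\dagger ,
\end{equation*}
and they cancel in the trace over atom 1. The other terms involving atom 1 contribute $-\mathrm{tr}_1[(\Gamma_1+J^\dagger J/\kappa)\rho']\le0$. The evolution of the cavity and atom 2 alone is a positive map. Integrating the equation for $\mathrm{tr}_1\rho'$ therefore gives
\begin{equation}
\mathrm{tr}_1\rho'(t)\le\omega(t),\label{nosignal}
\end{equation}
where $\omega(t)$ is the state that would evolve with atom 1 absent.

Direct substitution gives $K^\dagger+K+L^\dagger L=-\Gamma$ and
\begin{equation*}
K'^\dagger+K+L'^\dagger L=K'^\dagger+K'+L'^\dagger L'=-\Gamma-\frac{J^\dagger J}{\kappa}.
\end{equation*}
For real $\mu$, Eq.~(\ref{overlap}) then yields
\begin{align*}
\frac{d}{dt}\|\psi-\mu\psi'\|^2={}&-\|\Gamma^{1/2}(\psi-\mu\psi')\|^2\\
&+\frac{\|J\psi\|^2-\|J(\psi-\mu\psi')\|^2}{\kappa}.
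\end{align*}
If both evolutions start in the same state, it follows that
\begin{equation}
\|\psi-\mu\psi'\|^2\le(1-\mu)^2+\frac1\kappa\int\|J\psi\|^2dt .\label{close}
\end{equation}

We now use the four inputs $|z\rangle_1|\pm\rangle_2$ and test whether qubit 2 ends in the state $Z^z|\pm\rangle$. The true evolution passes this test with mean probability at least $1-\epsilon$. The two values of $z$ require orthogonal outcomes and share the same $\omega$. By Eq.~(\ref{nosignal}), the primed evolution therefore passes with mean probability at most $\frac12$. Let $n_j$ be the mean of $\kappa^{-1}\int\|J_j\psi\|^2dt$ for the maximally mixed input. For $\mu>0$, Eq.~(\ref{close}) and the triangle inequality give
\begin{equation}
\sqrt{1-\epsilon}\le\frac{\mu}{\sqrt2}+\sqrt{(1-\mu)^2+n_1}.
\end{equation}

We choose $\mu=2-\sqrt2$, so that $\mu/\sqrt2=1-\mu=\sqrt2-1$. If $\sqrt{1-\epsilon}\ge\sqrt2-1$, squaring gives
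\begin{equation*}
n_1\ge1-\epsilon-2(\sqrt2-1)\sqrt{1-\epsilon}\ge3-2\sqrt2-\epsilon .
\end{equation*}
In the opposite case the last expression is negative, so the bound holds in both cases. The same argument applies to $n_2$. Since $\epsilon\ge p\ge(n_1+n_2)/C$, we arrive at
\begin{equation}
\epsilon\ge\frac{6-4\sqrt2}{C+2}>\frac{1}{3(C+2)}.\label{lower}
\end{equation}

An accurate gate must therefore scatter at least of order $1/C$ photons, however large the detuning. The bound concerns gates in which the cavity is the only link between the atoms, its loss is unobserved decay into vacuum, and emission counts as failure. It does not cover schemes that collect the output light or correct the scattering events.

\section{Conclusions}

We have determined how the error of a deterministic, measurement-free phase gate in cavity QED scales with the cooperativity. The unconventional geometric gate reaches exactly $C^{-k/(k+1)}$ with $2k$ or $2k+1$ levels per atom, and it cannot do better than $\ln C/C$ with any number of levels. With ten levels, a fixed sequence of Raman pulses removes the effect of cavity decay to any desired accuracy and gives an error below $6/C$. No sequence gives an error below $1/[3(C+2)]$, so the optimal scaling is $1/C$. The best constant and the smallest number of levels that allows this scaling remain open.

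\begin{thebibliography}{99}

\bibitem{Leibfried} D. Leibfried \textit{et al.}, Nature \textbf{422}, 412 (2003).

\bibitem{Zhu} S.-L. Zhu and Z. D. Wang, Phys. Rev. Lett. \textbf{91}, 187902 (2003).

\bibitem{Zheng} S.-B. Zheng, Phys. Rev. A \textbf{70}, 052320 (2004).

\bibitem{Feng} X.-L. Feng, Z. Wang, C. Wu, L. C. Kwek, and C. H. Oh, \textit{A scheme for unconventional geometric quantum computation in cavity QED}, arXiv preprint (June 2006).

\bibitem{SM} A. S. S{\o}rensen and K. M{\o}lmer, Phys. Rev. Lett. \textbf{91}, 097905 (2003).

\bibitem{Jandura} S. Jandura, V. Srivastava, L. Pecorari, G. K. Brennen, and G. Pupillo, \textit{Non-local multi-qubit quantum gates via a driven cavity}, arXiv:2303.13127.

\bibitem{vanEnk} S. J. van Enk, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{79}, 5178 (1997).

\bibitem{Borregaard} J. Borregaard, P. K\'om\'ar, E. M. Kessler, A. S. S{\o}rensen, and M. D. Lukin, Phys. Rev. Lett. \textbf{114}, 110502 (2015).

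\bibitem{Ramette} J. Ramette \textit{et al.}, PRX Quantum \textbf{3}, 010344 (2022).

\bibitem{Kastoryano} M. J. Kastoryano, F. Reiter, and A. S. S{\o}rensen, Phys. Rev. Lett. \textbf{106}, 090502 (2011).

\bibitem{DeBry} K. DeBry \textit{et al.}, \textit{Error-tolerant gate set for single-ion logical qubits}, arXiv:2611.40935.

\bibitem{Omanakuttan} S. Omanakuttan \textit{et al.}, PRX Quantum \textbf{5}, 020355 (2024).

\bibitem{Reiter} F. Reiter and A. S. S{\o}rensen, Phys. Rev. A \textbf{85}, 032111 (2012).

\bibitem{Gammelmark} S. Gammelmark and K. M{\o}lmer, Phys. Rev. Lett. \textbf{112}, 170401 (2014).

\bibitem{Grimsmo} A. L. Grimsmo, J. Combes, and B. Q. Baragiola, Phys. Rev. X \textbf{10}, 011058 (2020).

\bibitem{Helstrom} C. W. Helstrom, \textit{Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).

\bibitem{Lim} Y. L. Lim, A. Beige, and L. C. Kwek, Phys. Rev. Lett. \textbf{95}, 030505 (2005).

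\bibitem{Eisert} J. Eisert, K. Jacobs, P. Papadopoulos, and M. B. Plenio, Phys. Rev. A \textbf{62}, 052317 (2000).

\bibitem{Vollbrecht} K. G. H. Vollbrecht, C. A. Muschik, and J. I. Cirac, Phys. Rev. Lett. \textbf{107}, 120502 (2011).

\bibitem{Pellizzari} T. Pellizzari, S. A. Gardiner, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{75}, 3788 (1995).

\bibitem{Cirac} J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. \textbf{78}, 3221 (1997).

\bibitem{Plenio} M. B. Plenio, S. F. Huelga, A. Beige, and P. L. Knight, Phys. Rev. A \textbf{59}, 2468 (1999).

\bibitem{Gardiner} C. W. Gardiner, Phys. Rev. Lett. \textbf{70}, 2269 (1993).

\bibitem{Carmichael} H. J. Carmichael, Phys. Rev. Lett. \textbf{70}, 2273 (1993).

\end{thebibliography}

\end{document}
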